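\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\GGL}{Green--Griffiths--Lang}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{ggl}{Green--Griffiths--Lang Conjecture}

\title[Counting monomials and the Green--Griffiths--Lang test]{Counting monomials and the Green--Griffiths--Lang test for complements of smooth plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Contreras, Cummings, Riedl, and Torres gave three conditions on 2-jet differentials, each of which implies the {\GGL} Conjecture for the complement of a smooth plane curve.
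We give a simpler proof of their test, with the same bounds.
We realize jet differentials as the kernel of one explicit derivation of a polynomial ring in seven variables.
The required differential equations then come from counting monomials, without Riemann--Roch, cohomology vanishing, or stability.
McQuillan's theorem on foliations is still used, but only in its original compact form.
The same derivation computes the spaces in the test from the Jacobian ideal of the curve.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{entire curve} is a nonconstant holomorphic map defined on $\C$.
Such curves are expected to be scarce on varieties of logarithmic general type.

\begin{ggl}
If $D$ is a simple normal crossing divisor on a complex projective manifold $X$ and $K_X+D$ is big, then one proper algebraic subset of $X$ contains every entire curve of $X\setminus D$.
\end{ggl}

We consider the case where $X=\PP^2$ and $D=C$ is a smooth curve.
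It has been studied by means of second order differential equations in \cite{SY96,DEG00,ElG03,HHMX26,CHLX26}, among other works.
These equations are usually viewed as sections of line bundles on the jet spaces of Demailly \cite{Dem97} and Dethloff--Lu \cite{DL01}.
The first jet space $X_1$ is the bundle of lines in $T_{\PP^2}(-\log C)$.
The logarithmic tangent vectors of $X_1$ that project into the tautological line form a rank two bundle $V_1$, and $X_2$ is the bundle of lines in $V_1$.
We write $\OO(-\xi_1)$ and $\OO(-\xi_2)$ for the tautological line bundles and $H$ for the class of a line in $\PP^2$.

Our purpose is to simplify the proof of the following test of Contreras, Cummings, Riedl, and Torres.

\begin{thm}[{\cite[Theorem 1.1]{CCRT26}}]\label{thm:test}
The {\GGL} Conjecture holds for the complement of a smooth curve $C\subset\PP^2$ of degree $d$ in each of the following cases.
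\begin{enumerate}
\item[(I)] $d\geq15$, and no bundle $\OO_{X_2}(\xi_2+b\xi_1-aH)$ with $a,b>0$ has a nonzero section.
\item[(II)] $d\geq11$, and $\OO_{X_2}(\xi_2+b\xi_1-aH)$ has a nonzero section with irreducible zero locus for some $a,b>0$ such that
\[
\frac{a}{b+1}<\frac{4d^2-51d+90}{12(d-3)}.
\]
\item[(III)] $d\geq4$, and there are sections $\sigma_i$ of $\OO_{X_2}(\xi_2+b_i\xi_1-a_iH)$, with $a_i,b_i>0$ for $i=1,2$, whose zero loci have no divisor in common.
\end{enumerate}
\end{thm}

The proof in \cite{CCRT26} adapts El Goul's work \cite{ElG03}.
It obtains a first equation from Demailly's Riemann--Roch estimate, which rests on Bogomolov vanishing, and analyzes its components through the relative cones of divisors of $X_2$.
A second equation comes from Riemann--Roch on one component.
That step needs the intersection numbers of $X_2$, the vanishing of higher direct images, and the semistability of $T_{\PP^2}(-\log C)$ and its symmetric powers.
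The proof ends with El Goul's logarithmic extension of McQuillan's theorem.

We work instead with one derivation $\delta$ of a polynomial ring $R$, built from the gradient and the Hessian of the equation of $C$.
The first equation is an element of the kernel of $\delta$ on $R$.
For an irreducible factor $Q$ of it, the second equation is an element of the kernel of $\delta$ on $R/(Q)$.
Both exist because a linear map to a space of smaller dimension has a kernel.
This count loses nothing: it gives exactly the constant in (II).
None of the tools in the previous paragraph is needed to find the equations, and $X_2$ appears only when we translate the hypotheses.
One deep input remains, namely McQuillan's theorem \cite{McQ98}, and its original version for compact surfaces suffices.
We also quote Jouanolou's theorem and the lemma on the logarithmic derivative.

The companion result \cite[Theorem 1.2]{CCRT26} says that a finitely generated bigraded module computes all the spaces in the test.
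The derivation gives this as well, with an ideal as the module.

\begin{thm}\label{thm:module}
Let $f$ define a smooth plane curve of degree $d\geq4$, with partial derivatives $f_i$ and $f_{ij}$.
In $\C[x_0,x_1,x_2,v_0,v_1,v_2]$, let $J=(f_0,f_1,f_2)$ and $h=\sum f_{ij}v_iv_j$.
For all $a,b>0$, the space $H^0(X_2,\OO_{X_2}(\xi_2+b\xi_1-aH))$ is isomorphic to the part of the ideal $(J:h)$ of degree $d-1-a-b$ in $x$ and degree $b-2$ in $v$.
\end{thm}

Several of the ideas below come from earlier work.
The plan of finding a second equation on the zero locus of the first, and of bounding twists by a discriminant, is that of Demailly and El Goul \cite{DEG00,ElG03}, who built on Miyaoka \cite{Miy83}.
Siu and Yeung \cite{SY96} used the cyclic cover and constructed 2-jet differentials by solving linear systems, for curves of very large degree.
Lemma~\ref{lem:vanishing} is a form of the fundamental vanishing theorem \cite{GG80,SY97,Dem97}, proved by the usual method, and the finiteness argument in Proposition~\ref{prop:web} is Bogomolov's \cite{Bog77}.
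The coefficients of $\delta$ are, after a substitution, the entries of the matrix describing $V_1$ in \cite[Proposition 5.3]{CCRT26}.
Counting the kernel of a derivation by a difference of dimensions goes back to Cayley and Sylvester, and rings of sections appear as invariants of additive groups in \cite{Muk01}.
What we contribute is the pair $(R,\delta)$ and its use in place of the cohomological arguments.

In a very recent preprint, Guo, Hou, and Xie \cite[Theorem 1.2]{GHX26} prove the conjecture for all surfaces of logarithmic general type, which includes the conclusion of Theorem~\ref{thm:test}.
Their argument is far longer.
It studies the transverse dynamics of foliations in arbitrary dimension and relies on recent work on Vojta's conjecture.
We use no result of \cite{GHX26} or \cite{CCRT26}.

In Section~\ref{sec:jets} we introduce $\delta$ and relate it to entire curves and to $X_2$.
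Section~\ref{sec:one} treats equations of order one.
Section~\ref{sec:two} contains the count and the proof of Theorem~\ref{thm:test}.
Section~\ref{sec:compute}, which is not needed for the test, proves Theorem~\ref{thm:module}.

\section{Jet Differentials as Polynomial Invariants}\label{sec:jets}

Throughout, $f\in\C[x_0,x_1,x_2]$ defines the smooth curve $C$ of degree $d\geq4$, so $\nabla f=(f_0,f_1,f_2)$ vanishes only at the origin.
The surface $F=\{f=1\}\subset\C^3$ is a finite unramified cover of $\PP^2\setminus C$, and entire curves lift to it.
It is therefore enough to show that the entire curves in $F$ lie in a common algebraic curve.

Let $R=\C[x_0,x_1,x_2,\ell_0,\ell_1,\ell_2,w]$.
We grade $R=\bigoplus R_{m,t}$ by \emph{weight} $m$ and \emph{twist} $t$, where
\[
x_i\in R_{0,1},\qquad \ell_i\in R_{1,2-d},\qquad w\in R_{3,3-d}.
\]
Using the complex bilinear dot and cross products, define
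\[
v=\nabla f\times\ell,\qquad h=\sum_{i,j}f_{ij}v_iv_j,\qquad
\delta=\sum_i f_i\frac{\partial}{\partial\ell_i}+h\frac{\partial}{\partial w}.
\]
Then $v_i\in R_{1,1}$, $h\in R_{2,d}$, and $\delta$ maps $R_{m,t}$ to $R_{m-1,t+2d-3}$.
Since $\delta$ kills $x$, $v$, and $h$, its flow at time $s$ is
\[
(x,\ell,w)\longmapsto(x,\ \ell+s\nabla f,\ w+sh).
\]

An \emph{invariant} is an element of some $R_{m,t}$ that is killed by $\delta$.
Every factor of a nonzero invariant is an invariant.
Indeed, factors of bihomogeneous polynomials are bihomogeneous, and the degree in $s$ along the flow is additive on products.
An invariant $Q$ satisfies
\begin{equation}\label{eq:shift}
Q(x,\ell+s\nabla f,w)=Q(x,\ell,w-sh).
\end{equation}
Its leading coefficient and its discriminant with respect to $w$ are unchanged by translating $w$, so they are invariants too.

To evaluate polynomials on a holomorphic curve $\gamma(\zeta)$ in $F$, consider the equations
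\begin{equation}\label{eq:jet}
x=\gamma,\qquad \nabla f\times\ell=\gamma',\qquad w\nabla f-h\ell=\gamma'\times\gamma''.
\end{equation}
For each $\zeta$, their solutions form one orbit of the flow.
To see this, differentiate $f(\gamma)=1$ to get $\nabla f\cdot\gamma'=0$.
By Euler's identity $\nabla f\cdot\gamma=d$, the solutions of the second equation are $\ell=\frac1d\gamma'\times\gamma+s\nabla f$.
For these $\ell$, a second differentiation gives $h=-\nabla f\cdot\gamma''$, and so
\[
\nabla f\times(\gamma'\times\gamma''+h\ell)=(\nabla f\cdot\gamma'')\gamma'+h\gamma'=0.
\]
Thus the third equation has a unique solution $w$.
Its dot product with $\gamma$ shows that $w=\frac1d\det(\gamma,\gamma',\gamma'')+sh$.

Substituting these solutions in $P\in R$ gives a holomorphic function $P[\gamma]$ of $(\zeta,s)$, and $(\delta P)[\gamma]=\partial_sP[\gamma]$.
We say that $\gamma$ \emph{satisfies} $P$ if $P[\gamma]\equiv0$.
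A curve that satisfies a product satisfies one of the factors.
Where $f_2\neq0$, each orbit has exactly one point with $\ell_2=0$.
For the orbit \eqref{eq:jet} this point is given by
\begin{equation}\label{eq:slice}
\ell=\frac{(\gamma_1',-\gamma_0',0)}{f_2(\gamma)},\qquad
w=\frac{\gamma_0'\gamma_1''-\gamma_1'\gamma_0''}{f_2(\gamma)}.
\end{equation}
The same holds after a cyclic permutation of the indices.

\begin{lemma}\label{lem:vanishing}
Let $P\in R_{m,t}$ with $t<0$.
If an entire curve $\gamma$ in $F$ satisfies $\delta P$, then it satisfies $P$.
In particular, every entire curve in $F$ satisfies every invariant of negative twist.
\end{lemma}
\begin{proof}
By hypothesis $\phi=P[\gamma]$ is an entire function of $\zeta$ alone, and we may compute it at any point of the orbit.
Use the maximum norm on $\C^3$ and put $\Lambda=\max(1,\|\gamma'\|/\|\gamma\|,\|\gamma''\|/\|\gamma\|)$.
Since $C$ is smooth, $\|\nabla f(x)\|/\|x\|^{d-1}$ has a positive lower bound.
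Applying \eqref{eq:slice} with the largest $|f_i(\gamma)|$ in the denominator, we get a point of the orbit with $\|\ell\|=O(\Lambda\|\gamma\|^{2-d})$ and $|w|=O(\Lambda^2\|\gamma\|^{3-d})$.
These exponents are the twists of $\ell$ and $w$, so
\[
|\phi|=O(\Lambda^m\|\gamma\|^t)\qquad\text{on }\C.
\]
If $\gamma$ is polynomial, then $\phi$ tends to $0$ at infinity, and hence $\phi=0$.

Otherwise, let $T(r)$ be the mean of $\log\|\gamma\|$ on $|\zeta|=r$.
As $F$ stays away from the origin, the Nevanlinna characteristics satisfy $T(r,\gamma_i)\leq T(r)+O(1)$, and so $T(r)/\log r\to\infty$.
The lemma on the logarithmic derivative \cite[Chapters 2 and 3]{Hay64} states that, for an entire function $g\not\equiv0$ and $k\geq1$, the mean of $\log^+|g^{(k)}/g|$ is $O(\log^+T(r,g)+\log r)$ outside a set of radii of finite measure.
Applied to the nonzero $\gamma_i$, it shows that the mean of $\log\Lambda$ is $o(T(r))$ along a sequence $r\to\infty$.
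Since $t<0$, the mean of $\log|\phi|$ tends to $-\infty$ along this sequence.
For a nonzero entire function this mean is nondecreasing, so $\phi=0$.
\end{proof}

\subsection{Comparison with the Jet Spaces}
The next lemma translates the hypotheses of Theorem~\ref{thm:test}.

\begin{lemma}\label{lem:dictionary}
Let $m\geq0$ and $t\in\Z$.
The sections of $\OO_{X_2}(\xi_2+(m-1)\xi_1+tH)$ correspond linearly and bijectively to the invariants in $R_{m,t}$ of degree at most one in $w$.
A nonzero section with irreducible zero locus gives an irreducible polynomial if $m>0$.
Two sections with no common divisor of zeros give coprime polynomials.
\end{lemma}
\begin{proof}
An immersed germ $\gamma$ in $F$ determines vectors in $\OO(-H)$, $\OO(-\xi_1)$, and $\OO(-\xi_2)$: its position, its velocity, and the velocity of its lift to $X_1$.
So sections, like invariants, can be evaluated on germs.
We show that they give the same operators locally on $\PP^2$.

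Equations \eqref{eq:jet} are compatible with coordinate changes in $\mathrm{SL}_3$, with $\ell$ transforming like $\nabla f$.
We may therefore work on $U=\{x_0x_1f_2\neq0\}$.
Let $u_i=\log(x_if^{-1/d})$.
The forms $\dd u_0,\dd u_1$ are a frame of $\Omega_{\PP^2}(\log C)$ on $U$, because in the chart $x_0=1$ their wedge product is $\frac1d\frac{f_2}{x_1f}\,\dd x_1\wedge\dd x_2$.
Over $U$ we thus have $X_1=U\times\PP^1$ and $V_1=\OO(-1)\oplus T_{\PP^1}$.
Our sections are the sections of $V_1^\vee((m-1)\xi_1+tH)$, so over $U$ they are the operators
\[
\alpha(u_0',u_1')\,(u_0'u_1''-u_1'u_0'')+\beta(u_0',u_1').
\]
Here $\alpha$ and $\beta$ are binary forms of degrees $m-3$ and $m$ with coefficients in $H^0(U,\OO(t))$.

Once $x_0x_1f_2$ is inverted, restriction to $\ell_2=0$ identifies invariants with bihomogeneous polynomials in $\ell_0,\ell_1,w$.
The inverse is given by the flow at time $-\ell_2/f_2$.
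By \eqref{eq:slice}, along $\gamma$ we have
\[
u_0'=-\frac{f_2\ell_1}{x_0},\qquad u_1'=\frac{f_2\ell_0}{x_1},\qquad
u_0'u_1''-u_1'u_0''=\frac{f_2w}{x_0x_1}+u_0'u_1'(u_0'-u_1').
\]
This is an invertible change of variables, and the three expressions have weights $1,1,3$ and twist $0$.
Hence the two sets of operators agree.
Sections and invariants are determined by their values on germs, so the local identifications glue.
The glued coefficients are regular on $\C^3\setminus\{0\}$, and therefore polynomial.

Taking $\alpha=0$ likewise matches the invariants in $R_{m,t}$ free of $w$ with the sections of $\OO_{X_1}(m\xi_1+tH)$, compatibly with products.
A nonconstant factor of an invariant therefore gives a divisor of zeros of the section.
This divisor is pulled back from $X_1$ if the factor is free of $w$, whereas the whole zero locus meets every fiber of $X_2\to X_1$.
In any factorization one of the two factors is free of $w$, and the last two assertions follow.
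\end{proof}

\section{Equations of Order One}\label{sec:one}

In this section we study invariants that do not involve $w$.
We bound their twist from below, and we show that the entire curves satisfying one of them lie in an algebraic curve.

\begin{lemma}\label{lem:twist}
If $N\in R_{m,t}$ is a nonzero invariant free of $w$, then $t\geq m$.
\end{lemma}
\begin{proof}
The $f_i$ form a homogeneous system of parameters, so $\C[x]$ is a free module over the polynomial ring $\C[f_0,f_1,f_2]$, with a homogeneous basis $(e_k)$.
Write $N=\sum e_k(x)N_k(\nabla f,\ell)$, where each $N_k(y,\ell)$ is homogeneous of degree $m$ in $\ell$.
Invariance at time $s=-1$ gives $N_k(y,\ell)=N_k(y,\ell-y)$.
As a polynomial in $y$, therefore, $N_k$ vanishes to order at least $m$ at $y=\ell$.
So a nonzero $N_k$ has degree at least $m$ in $y$, and $N$ has degree at least $m(d-1)$ in $x$.
That degree equals $t+m(d-2)$.
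\end{proof}

We quote two theorems about a possibly singular holomorphic foliation $\mathcal F$ by curves on a smooth projective surface $Y$.
\begin{itemize}
\item (McQuillan \cite[Theorem B]{McQ98}; see also \cite{Bru99}.) If $Y$ is of general type, no entire curve tangent to $\mathcal F$ is Zariski dense.
\item (Jouanolou \cite{Jou78}.) If infinitely many irreducible algebraic curves are tangent to $\mathcal F$, then $\mathcal F$ has a nonconstant rational first integral.
\end{itemize}

\begin{prop}\label{prop:web}
Let $d\geq5$ and let $N$ be a nonzero invariant free of $w$.
Then the entire curves in $F$ that satisfy $N$ lie in a common algebraic curve.
\end{prop}
\begin{proof}
The closure of $F$ in $\PP^3$ is the smooth surface $S=\{f=x_3^d\}$, whose canonical bundle $\OO_S(d-4)$ is ample.
By invariance, $N$ does not vanish identically on $\ell_2=0$.
As it is homogeneous in $x$, the equation $N(x;\eta_1,-\eta_0,0)=0$ defines a proper subset of $F\times\PP^1$.
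Let $\Sigma$ be its closure in $S\times\PP^1$.

Let $\gamma$ satisfy $N$.
We may assume $f_2(\gamma)\not\equiv0$, and then $(\gamma_0',\gamma_1')\not\equiv0$ because $\nabla f\cdot\gamma'=0$.
By \eqref{eq:slice}, the entire curve $(\gamma,[\gamma_0':\gamma_1'])$ lies in one of the finitely many components of $\Sigma$.
Only components that dominate $S$ need attention.
A desingularization $Y$ of such a component is generically finite over $S$, hence of general type, and $\eta_0\,\dd x_1-\eta_1\,\dd x_0=0$ defines a foliation on $Y$.
Apart from those in a fixed proper algebraic subset, our curves lift to $Y$ and are tangent to this foliation.
By McQuillan's theorem, the Zariski closure of each is an algebraic curve tangent to the foliation, necessarily of geometric genus at most one.

Suppose there were infinitely many such algebraic curves.
By Jouanolou's theorem, after blowing up $Y$ they would all lie in fibers of a morphism to a curve with connected fibers.
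All but finitely many of these fibers are smooth, and they have genus at least two because $Y$ is of general type.
This is a contradiction.
\end{proof}

\section{Equations of Order Two and the Green--Griffiths--Lang Test}\label{sec:two}

We now produce differential equations by comparing the source and the target of $\delta$.
Put
\[
\kappa(m,t)=\dim R_{m,t}-\dim R_{m-1,t+2d-3},\qquad \Delta=4d^2-51d+90.
\]

\begin{lemma}\label{lem:count}
There is a constant $\lambda$, depending only on $d$, such that for fixed $t$ and $m\to\infty$,
\[
648\,\kappa(m,t)=\Delta m^4+\big(48(d-3)t+\lambda\big)m^3+O(m^2).
\]
\end{lemma}
\begin{proof}
Let $z=(d-3)m+3t$.
A monomial of $R_{m,t}$ has some degree $j$ in $\ell$, where $0\leq j\leq m$ and $j\equiv m\pmod 3$.
Its degree in $x$ is then $n=(z+(2d-3)j)/3$, which is positive for large $m$.
The monomials of $R_{m-1,t+2d-3}$ with the same power of $w$ have degrees $j-1$ and $n+d-1$.
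Hence
\[
\kappa(m,t)=\sum_j\left[\binom{j+2}{2}\binom{n+2}{2}-\binom{j+1}{2}\binom{n+d+1}{2}\right].
\]
The summand is a cubic polynomial in $(j,z)$, of degree two in $z$, with leading form
\[
\tfrac12jn\big(n-(d-1)j\big)=\tfrac1{18}\big(jz^2+(d-3)j^2z-d(2d-3)j^3\big).
\]
Write the summand as $G(j,z)-G(j-3,z)$, where $G$ is a polynomial with $G(0,z)=0$.
Then $G$ has degree two in $z$, so the sum telescopes to $G(m,z)+O(m^2)$.
The leading form of $G$ is one third of the integral in $j$ of the form above.
Thus $G(m,z)$ is a quartic polynomial in $(m,t)$ with leading form
\[
\frac{6m^2z^2+4(d-3)m^3z-3d(2d-3)m^4}{648}
=\frac{\Delta m^4+48(d-3)m^3t+54m^2t^2}{648}.
\]
Its other terms contribute a constant multiple of $m^3$, plus $O(m^2)$.
\end{proof}

\begin{prop}\label{prop:second}
Let $d\geq5$ and let $Q\in R_{m,-a}$, with $a\in\Z$, be an irreducible invariant such that
\begin{equation}\label{eq:slope}
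12(d-3)\,a<\Delta\,m.
\end{equation}
Then the entire curves in $F$ that satisfy $Q$ lie in a common algebraic curve.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:web} we may assume that $Q$ involves $w$.
The derivation $\delta$ acts on $R/(Q)$, whose part of weight $M$ and twist $t$ has dimension $\dim R_{M,t}-\dim R_{M-m,t+a}$.
By Lemma~\ref{lem:count}, its kernel in weight $M$ and twist $-1$ has dimension at least
\[
\kappa(M,-1)-\kappa(M-m,a-1)=\frac{\Delta m-12(d-3)a}{162}\,M^3+O(M^2).
\]
This is positive for large $M$.
So there is $P\in R_{M,-1}$ such that $Q$ divides $\delta P$ but not $P$.

An entire curve that satisfies $Q$ satisfies $\delta P$, and hence $P$ by Lemma~\ref{lem:vanishing}.
It therefore satisfies the resultant $N=\operatorname{Res}_w(Q,P)\in(P,Q)$, which is bihomogeneous, free of $w$, and nonzero.
Where the leading coefficient $A$ of $Q$ does not vanish,
\[
N=A^{\deg_wP}\prod_iP(x,\ell,w_i),
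\]
with $w_i$ running over the roots of $Q(x,\ell,\cdot)$.
By \eqref{eq:shift} the flow preserves $A$ and carries roots to roots, and $P$ is constant on each orbit in $\{Q=0\}$.
Thus $N$ is an invariant, and Proposition~\ref{prop:web} applies.
\end{proof}

In high degree, inequality \eqref{eq:slope} is automatic for equations that are nonlinear in $w$.

\begin{lemma}\label{lem:disc}
If $d\geq15$, every irreducible invariant $Q\in R_{m,-a}$ of degree $c\geq2$ in $w$ satisfies \eqref{eq:slope}.
\end{lemma}
\begin{proof}
Write $Q=\sum A_iw^i$, so that $A_i$ has weight $m-3i$ and twist $i(d-3)-a$.
The discriminant of $Q$ is a nonzero invariant free of $w$.
Each of its terms is a product of $2c-2$ coefficients $A_i$ whose indices add up to $c(c-1)$.
It therefore has weight $(c-1)(2m-3c)$ and twist $(c-1)(c(d-3)-2a)$.
Lemma~\ref{lem:twist} gives $2(a+m)\leq cd$.
Since $3c\leq m$, we get $6a\leq(d-6)m$, and so
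\[
\Delta m-12(d-3)a\geq(2d^2-33d+54)\,m>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
(I) Since $\Delta>0$, Lemma~\ref{lem:count} gives a nonzero invariant in $R_{M,-1}$ for large $M$.
By Lemma~\ref{lem:vanishing}, each entire curve satisfies one of its finitely many irreducible factors $Q\in R_{m,-a}$.
If $\deg_wQ=0$, apply Proposition~\ref{prop:web}.
If $\deg_wQ=1$, then $m\geq3$, and the hypothesis and Lemma~\ref{lem:dictionary} force $a\leq0$, so \eqref{eq:slope} holds.
If $\deg_wQ\geq2$, then \eqref{eq:slope} holds by Lemma~\ref{lem:disc}.
In the last two cases, apply Proposition~\ref{prop:second}.

(II) By Lemma~\ref{lem:dictionary}, the section gives an irreducible invariant $Q\in R_{b+1,-a}$, and the assumed inequality is \eqref{eq:slope}.
Every entire curve satisfies $Q$ by Lemma~\ref{lem:vanishing}, so Proposition~\ref{prop:second} applies.

(III) By Lemma~\ref{lem:dictionary}, the sections give coprime invariants $Q_i=A_iw+B_i\in R_{b_i+1,-a_i}$, and $A_i\neq0$ by Lemma~\ref{lem:twist}.
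The invariant $N=A_1Q_2-A_2Q_1$ is free of $w$.
It is nonzero, since otherwise $Q_1$ would divide $A_1$.
It has weight $b_1+b_2-1$ and twist $d-3-a_1-a_2$, so Lemma~\ref{lem:twist} gives $d\geq a_1+a_2+b_1+b_2+2\geq6$.
Every entire curve satisfies $N$ by Lemma~\ref{lem:vanishing} applied to $Q_1$ and $Q_2$, so Proposition~\ref{prop:web} applies.
\end{proof}

\section{Computing 2-Jet Differentials via the Jacobian Ideal}\label{sec:compute}

We finish by finding the invariants of negative twist that are linear in $w$.

\begin{proof}[Proof of Theorem~\ref{thm:module}]
First consider $\delta_0=\sum y_i\,\partial/\partial\ell_i$ on $\C[y,\ell]$.
It is the raising operator for the action of $\mathfrak{sl}_2$ on pairs of vectors $(y,\ell)$.
On polynomials of bidegree $(p+q,q)$ it is therefore injective if $p<0$ and surjective if $p\geq0$.
In the latter case its kernel has dimension
\[
\binom{p+q+2}{2}\binom{q+2}{2}-\binom{p+q+3}{2}\binom{q+1}{2}=\frac{(p+1)(q+1)(p+q+2)}{2}.
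\]
This is also the dimension of $\C[y,v]/(y\cdot v)$ in bidegree $(p,q)$.
That ring embeds in $\ker\delta_0$ by $v=y\times\ell$, so the two are equal.
Its nonzero elements of bidegree $(p,q)$ are highest weight vectors of weight $p$, and these lie in the image of $\delta_0$ exactly when $p>0$.

Now extend scalars along the free extension $\C[y]\to\C[x]$, $y_i\mapsto f_i$.
The kernel of $\delta$ on $\C[x,\ell]$ is then $\C[x,v]/(\nabla f\cdot v)$, and it meets $\delta(\C[x,\ell])$ in the ideal generated by the $f_i$.

By Lemma~\ref{lem:dictionary}, the sections we want are the elements $Aw+B\in R_{b+1,-a}$ with $A,B\in\C[x,\ell]$, $\delta A=0$, and $\delta B=-hA$.
The condition $\delta A=0$ says that $A$ is given by a polynomial in $(x,v)$ of bidegree $(d-1-a-b,\,b-2)$.
This polynomial is unique, because $\nabla f\cdot v$ has the larger degree $d-1$ in $x$.
Since $\nabla f\cdot v\in J$, a suitable $B$ exists exactly when $hA\in J$.
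It is unique by Lemma~\ref{lem:twist}.
\end{proof}

One Gr\"obner basis computation of $(J:h)$ thus gives the spaces for all $a,b>0$.

\begin{example}
For $f=x_0^d+x_1^d+x_2^d$ we have $J=(x_0^{d-1},x_1^{d-1},x_2^{d-1})$ and $h=d(d-1)\sum x_i^{d-2}v_i^2$, so $x_0x_1x_2\in(J:h)$.
For $d\geq7$ this gives a section of $\OO_{X_2}(\xi_2+2\xi_1-(d-6)H)$, in agreement with the machine computation for $d=16$ in \cite[Section 5.2]{CCRT26}.
\end{example}

\end{document}
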